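# A one-page proof that motif search is W[1]-hard on binary strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fellows, Gramm and Niedermeier proved that Closest Substring and Consensus Patterns are W[1]-hard when parameterized by the number of strings, even over a binary alphabet. We prove both theorems with one short reduction. It uses two strings per clique vertex and aligns substrings with four fixed bits. Its analysis is the equality case of a single inequality. The same inequality also shows that binary Closest Substring is W[2]-hard.

## 1. Introduction

We are given $K$ strings and a length $L$. A *window* is a contiguous substring of length $L$. We must choose a string $s$ of length $L$ and one window from each input string.

- **Closest Substring** asks that every chosen window have Hamming distance at most $d$ from $s$.
- **Consensus Patterns** asks that these $K$ distances sum to at most $D$.

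**Theorem 1** (Fellows, Gramm and Niedermeier [6]). *Over the alphabet $\{0,1\}$, both problems are W[1]-hard with parameter $K$.*

### Previous proofs

The original paper [6] gives two reductions from $k$-Clique, one for each problem.

- For Closest Substring it uses $\binom k2$ strings that list the edges, and one template string. Periodic "front tags" of length $\Theta(n^2k^2)$ align the windows, and "back tags" balance the distances. Three lemmas then establish the shape of a solution.
- For Consensus Patterns it uses $\binom{k-1}2$ template strings, front tags of length $\Theta(n^2k^6)$, and a separate column-by-column analysis.

I know two later routes, each giving one half of Theorem 1.

- Marx [9] proved that binary Closest Substring is W[1]-hard even for the combined parameter $(K,d)$. His proof passes through an intermediate problem, Set Balancing. That strengthening is not reproved here.
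- Bulteau, Froese and Niedermeier [1] proved W[1]-hardness of binary Circular Consensus String, and a tight lower bound under the Exponential Time Hypothesis (ETH). Both results transfer to Consensus Patterns by replacing each string $w$ with $ww$. Their proof passes through Regular Multicolored Clique and an intermediate circular-shift problem.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. One instance with $2k$ strings serves both problems. It needs no template strings, periodic tags or column counting. The only outside fact it uses is that Clique is W[1]-hard [3].

The idea is to pair a sparse string with a dense one, so that their difference in weight uses up the whole distance budget. The solution must then lie bitwise between the two chosen windows. Every chosen sparse window is therefore contained in every chosen dense window, and containment can express adjacency. Since a single violation of containment is fatal, four bits suffice for alignment.

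Sections 3 and 4 are not needed for Theorem 1. Section 3 proves a tight ETH lower bound and W[2]-hardness, both of which are, to my knowledge, new for binary Closest Substring with parameter $K$. Section 4 gives a short proof of the remaining result of [6], on unbounded alphabets.

Listing choices as blocks separated by barriers, and padding to balance distances, are ideas from [6]. Reducing from a colored version of Clique is standard [7, 10]. Strings that list the vertices of one color class also appear in [1].

## 2. Proof of Theorem 1

Write $\mathrm{wt}(x)$ for the number of ones in a binary string $x$, and $\delta(x,y)$ for Hamming distance. Write $x\le y$ if $y$ has a one wherever $x$ does. Comparing bit by bit gives

$$
\delta(x,y)\ \ge\ \mathrm{wt}(y)-\mathrm{wt}(x),\qquad\text{with equality if and only if } x\le y. \tag{$*$}
$$

**Source problem.** In Multicolored Clique, the $n$ vertices of a graph $G=(V,E)$ are partitioned into nonempty independent sets $V_1,\dots,V_k$, and we ask for a $k$-clique. A Clique instance $(H,k)$ reduces to this problem: take $V_i=V(H)\times\{i\}$, and join $(u,i)$ to $(v,j)$ when $i\ne j$ and $uv\in E(H)$. We write $N[v]$ for the set consisting of $v$ and its neighbors.

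**Construction.** Fix an order of $V$, and let $\chi_X\in\{0,1\}^n$ be the characteristic vector of $X\subseteq V$. For $0\le t\le 2n$, put

$$
\langle X,t\rangle\ =\ 10\ \ \chi_X\ \ 1^t\,0^{2n-t}\ \ 01 .
$$

This string has length $L=3n+4$ and weight $|X|+t+2$. Each vertex $v$ gets two *blocks*:

$$
\begin{aligned}
a_v&=\langle \{v\},\ 0\rangle &&\text{of weight } 3,\\
b_v&=\langle N[v],\ 2n-\deg v\rangle &&\text{of weight } 2n+3 .
\end{aligned}
$$

For each $i=1,\dots,k$, there are two input strings:

- $A_i$ lists the blocks $a_v$ for $v\in V_i$, separated by copies of $0^L$.
- $B_i$ lists the blocks $b_v$ for $v\in V_i$, separated by copies of $1^L$.

These $K=2k$ strings have total length $O(n^2)$ and are computable in polynomial time. Theorem 1 therefore follows from the next claim.

**Claim.** *The following are equivalent.*

1. *$G$ has a $k$-clique.*
2. *Closest Substring has a solution with $d=n$.*
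3. *Consensus Patterns has a solution with $D=2kn$.*

**Proof. (1) ⇒ (2).** A $k$-clique $C$ contains a vertex of every $V_i$. Take $s=\langle C,\ n+1-k\rangle$, which has weight $n+3$. For $v\in C$ we have

$$
\{v\}\subseteq C\subseteq N[v]\qquad\text{and}\qquad 0\le n+1-k\le 2n-\deg v,
$$

so $a_v\le s\le b_v$. By $(*)$, both $a_v$ and $b_v$ are at distance exactly $n$ from $s$.

**(2) ⇒ (3).** Add the $2k$ distances.

**(3) ⇒ (1).** Let $s$ be a solution, with windows $x_i$ in $A_i$ and $y_i$ in $B_i$. A window meets at most one block. So $x_i$ has at most as many ones as an $a$-block, and $y_i$ has at most as many zeros as a $b$-block. That is, $\mathrm{wt}(x_i)\le3$ and $\mathrm{wt}(y_i)\ge 2n+3$. Applying $(*)$ twice gives

$$
\delta(x_i,s)+\delta(s,y_i)\ \ge\ \mathrm{wt}(y_i)-\mathrm{wt}(x_i)\ \ge\ 2n .
$$

The total budget is $2kn$, so equality holds throughout for every $i$. Hence:

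- $x_i\le s\le y_i$;
- $x_i$ covers all the ones of a block $a_{u_i}$, where $u_i\in V_i$;
- $y_i$ covers all the zeros of a block $b_{v_i}$, where $v_i\in V_i$.

Every block has length $L$ and the form $10\cdots01$. The window $x_i$ covers both ends of its block, so $x_i=a_{u_i}$. The window $y_i$ covers positions $2$ and $L-1$ of its block, so it is displaced by at most one position. If displaced, it would begin or end with $0$, contradicting $x_i\le y_i$. So $y_i=b_{v_i}$.

For all $i,j$ we now have $a_{u_i}\le s\le b_{v_j}$, and therefore $u_i\in N[v_j]$. Taking $j=i$ gives $u_i=v_i$, because $V_i$ is independent. Taking $j\ne i$ then shows that $v_1,\dots,v_k$ form a clique. ∎

## 3. Stronger lower bounds

Let $N$ denote the total input length.

**Corollary 2.** *Assuming ETH, neither problem can be solved on binary strings in time $f(K)\,N^{o(K)}$ for any computable $f$.*

**Proof.** Under ETH, $k$-Clique on $n$-vertex graphs has no $g(k)\,n^{o(k)}$-time algorithm for any computable $g$ [2]. The reduction in Section 2 takes polynomial time and has $K=2k$. ∎

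The exponent is optimal up to a constant factor, because one can try all of the at most $N^K$ choices of windows. For each choice, Consensus Patterns is solved by columnwise majority. Closest Substring becomes Closest String, which is solvable in time $f(K)\,N^{O(1)}$ [8].

The next proof uses $(*)$ together with a template string, as in [6], to fix the weight of $s$.

**Theorem 3.** *Binary Closest Substring is W[2]-hard with parameter $K$.*

**Proof.** Dominating Set asks whether an $n$-vertex graph has vertices $v_1,\dots,v_k$, not necessarily distinct, with $\bigcup_i N[v_i]=V$. It is W[2]-hard with parameter $k$ [4]. We may assume $k\ge2$.

Let a bar denote bitwise complement. Put $c_v=\chi_{N[v]}$ and

$$
w_{i,v}=1^{(i-1)n}\ c_v\ (\overline{c_v})^{\,k-i}.
$$

This string has $k$ sections of length $n$. In the bitwise AND of $w_{1,v_1},\dots,w_{k,v_k}$, section $j$ is the characteristic vector of $N[v_j]\setminus\bigcup_{i<j}N[v_i]$. So the AND has weight $\bigl|\bigcup_iN[v_i]\bigr|$.

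Set $d=(k-1)n$ and $L=(4k-2)n+2$. Define blocks of length $L$ and weight $2d$ by

$$
b_{i,v}=
\begin{cases}
0\ \ w_{i,v}\ \ \overline{w_{i,v}}\ \ 0^{kn}\ \ 1^{(k-2)n}\ \ 0 & \text{if } i=1,\\[2pt]
0\ \ w_{i,v}\ \ 0^{kn}\ \ \overline{w_{i,v}}\ \ 1^{(k-2)n}\ \ 0 & \text{if } i\ge 2.
\end{cases}
$$

The AND of $b_{1,v_1},\dots,b_{k,v_k}$ has weight $\bigl|\bigcup_iN[v_i]\bigr|+(k-2)n$. This equals $d$ if the $v_i$ dominate the graph, and is smaller otherwise.

The input strings are $0^L,B_1,\dots,B_k$, where $B_i$ lists the blocks $b_{i,v}$ for $v\in V$, separated by copies of $1^L$. Thus $K=k+1$.

If $v_1,\dots,v_k$ dominate the graph, let $s$ be the AND of their blocks. By $(*)$, it is at distance $d$ from $0^L$ and from each $b_{i,v_i}$.

Conversely, let $s$ be within distance $d$ of $0^L$ and of a window $y_i$ of each $B_i$. A window has at most as many zeros as a block, so

$$
2d\ \ge\ \mathrm{wt}(s)+\delta(s,y_i)\ \ge\ \mathrm{wt}(y_i)\ \ge\ 2d .
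$$

Hence $\mathrm{wt}(s)=d$, $s\le y_i$, and $y_i$ covers all the zeros of some block $b_{i,v_i}$. Blocks begin and end with $0$, so $y_i=b_{i,v_i}$. The AND of these blocks therefore has weight at least $\mathrm{wt}(s)=d$, and the $v_i$ dominate the graph. ∎

## 4. Unbounded alphabets

For completeness, we prove the remaining result of [6]; see also [5]. We use the construction of [6], applied to a colored graph and with its synchronizing symbol removed. One count handles both problems.

**Theorem 4** ([6]). *Over unbounded alphabets, Closest Substring is W[1]-hard with parameter $(K,L,d)$, and Consensus Patterns is W[1]-hard with parameter $(K,L,D)$.*

**Proof.** Take a Multicolored Clique instance. We may assume that $k\ge3$ and that every two color classes are joined by an edge. The alphabet consists of $V$ and one filler letter $\varphi_{ij}$ for each pair $i<j$.

For each edge $uv$ with $u\in V_i$, $v\in V_j$ and $i<j$, form a block of length $k$ with $u$ in position $i$, $v$ in position $j$, and $\varphi_{ij}$ elsewhere. The input string for the pair $i<j$ lists these blocks, separated by copies of $\varphi_{ij}^{\,k}$. Set

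$$
K=\binom k2,\qquad L=k,\qquad d=k-2,\qquad D=Kd .
$$

A clique with $v_i\in V_i$ gives the solution $s=v_1\cdots v_k$ to both problems.

Conversely, a solution $s$ to either problem has at least $KL-D=2K=k(k-1)$ agreements with its windows in total. A vertex occurs in at most $k-1$ input strings, and a filler occurs in only $1<k-1$. So all $k$ letters of $s$ are vertices.

A window contains at most two vertices, so it has at most two agreements with $s$. Since the total is at least $2K$, every window has exactly two. Thus, for every $i<j$, the string $s$ contains both ends of an edge between $V_i$ and $V_j$. As $s$ has only $k$ letters, it contains exactly one vertex of each color, and these vertices form a clique. ∎
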